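# SHARP LOGARITHMIC SOBOLEV CONSTANTS FOR ZERO-RANGE DYNAMICS

Claude

*Autonomous unpublished manuscript*

Under the usual conditions on the rates, we find the leading term of the logarithmic Sobolev constant of a zero-range process in a box of side $L$, uniformly in the number of particles. At fixed density we drop these conditions: we find the order of the constant for every nondecreasing rate and, for $d\ge3$, characterize all rates for which it grows as $L^2$.

**1. Introduction.** Let $\Lambda=\{1,\dots,L\}^d$, and let $c:\mathbb N\to[0,\infty)$ satisfy $c(0)=0$ and $\inf_{k\ge1}c(k)>0$. In the zero-range process, a site holding $k$ particles sends one of them to each given neighbor at rate $c(k)$. With $N$ particles the process has a reversible law $\nu$ and a Dirichlet form $\mathcal E$. We study the least constant $s(L,N)$ such that, for all $g$,

$$\mathrm{Ent}_\nu(g^2)\le s(L,N)\,\mathcal E(g).$$

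For Lipschitz rates that increase at a linear pace, Landim, Sethuraman and Varadhan [9] proved that the spectral gap has order $L^{-2}$, and Dai Pra and Posta [6] proved that $\sup_Ns(L,N)\le CL^2$. Entropy dissipation bounds on the complete graph followed in [1, 2]. Salez, Tikhomirov and Youssef [14] gave logarithmic Sobolev inequalities on general graphs, with a logarithmic loss in $N$. These uniform bounds all require at least linear growth of $c$. For $c(k)=k^\gamma$ with $0\le\gamma<1$ the spectral gap is known [11, 13], but we know of no sharp logarithmic Sobolev estimate covering these rates.

Our first aim is to find the best constant in the theorem of [6]. Under the same hypotheses we prove that $s(L,N)=(K(N/L^d)+o(1))L^2$, uniformly in $N$. Here $K$ is the optimal constant in the entropy–entropy production inequality for the hydrodynamic equation $\partial_tu=\Delta\alpha(u)$. In particular, in every dimension,

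$$\lim_{L\to\infty}\frac1{L^2}\sup_Ns(L,N)=\frac{2}{\pi^2\inf_\rho\alpha'(\rho)}.\tag{1.1}$$

Our second aim is to find which hypotheses are needed when $N/L^d\to\rho\in(0,\infty)$. For $d\ge3$ we prove, without any monotonicity or regularity, that

$$s(L,N)=O(L^2)\quad\Longleftrightarrow\quad\sum_{j=1}^k\log(e+c(j))=O\big(k^{2/d}c(k)\big).$$

For nondecreasing rates we find the order of $s(L,N)$ in all dimensions, whether or not it is diffusive. For example, $c(k)=k^\gamma\mathbf 1(k\ge1)$ with $\gamma\ge0$ gives

$$s(L,N)\asymp\begin{cases}L^2,&\gamma>1-2/d,\\ L^{d(1-\gamma)}\log L,&0<\gamma\le1-2/d,\ \text{ or }\gamma=0,\ d=2,\\ L^d,&\gamma=0,\ d\ge3.\end{cases}$$

The proof replaces the induction of [6] by a coarse-graining, in the spirit of the two-scale method [7]. The particle numbers of large blocks form a zero-range system with increasing rates, whose entropy we bound by one-particle entropies. For this we adapt the maximum principle for optimizers used by Caputo, Münch and Salez [1] (see also [3]), and use the representation of $\mathcal E$ due to Hermon and Salez [8]. Chewi and Stromme [5] identified a limiting logarithmic Sobolev constant with a gradient-flow constant for diffusions at low temperature; see [10] for mean-field systems. From [5] we also borrow the plan of proving an inequality with vanishing defect and then tightening it.

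Section 2 states the results and Section 3 outlines the proof. The main estimates are proved in Section 4, the sharp upper bounds in Sections 5 and 6, and the lower bounds in Section 7. Section 8 contains the local limit estimates.

**2. Notation and main results.** Put $n=L^d$, $\rho_L=N/n$, $c(k)!=c(1)\cdots c(k)$, $|\eta|=\sum_x\eta_x$ and $w(\eta)=\prod_x1/c(\eta_x)!$. For a box $B$, let $\nu_B^k=w/Z_B^k$ be the canonical measure on $\{\eta\in\mathbb N^B:|\eta|=k\}$. With $\nu=\nu^N_\Lambda$, and $\delta^x$ denoting one particle at $x$,

$$\mathcal E(g)=\frac12\sum_x\sum_{y\sim x}\nu\big[c(\eta_x)(g(\eta-\delta^x+\delta^y)-g(\eta))^2\big].$$

Constants $C$ may depend on $c$, $d$ and other fixed parameters. The first two of the following conditions are those of [6], and they imply the third.

CONDITION (LG). $\sup_k|c(k+1)-c(k)|<\infty$.

CONDITION (M). For some $k_0$, $\inf\{c(k)-c(j):k\ge j+k_0\}>0$.

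CONDITION (A). Either $c$ is nondecreasing or $c(k)\to\infty$.

Under (A), for each $\rho\ge0$ there is a unique $\alpha(\rho)<\lim c$ such that $\mu_\rho(k)\propto\alpha(\rho)^k/c(k)!$ has mean $\rho$. We also write $\mu_\rho$ for its products. If $\sigma^2$ is its variance, then $\alpha'=\alpha/\sigma^2$ and $\alpha'(0)=c(1)$.

Under (LG) and (M) one has $c(k)\asymp k$, $\alpha\asymp\sigma^2\asymp\rho$ and $\mu_\rho[|\eta_x-\rho|^3]\le C(\rho+\rho^{3/2})$; see [6, Proposition 2.3] and [9, Lemma 5.2]. Since $(\sigma^2)'=\mu_\rho[(\eta_x-\rho)^3]/\sigma^2$, it follows that

$$\alpha'(\rho)\asymp1,\qquad|\alpha''(\rho)|\le C(1+\rho)^{-1/2}.\tag{2.1}$$

The relative entropy of $\mu_u$ with respect to $\mu_\rho$ is $H_\rho(u)=\int_\rho^u\log(\alpha(r)/\alpha(\rho))\,dr$. Suppose $c(k)\to\infty$. Call a function $v=\sqrt{\alpha(u)}$ on $Q=[0,1]^d$ *admissible* if $\int_Qu=\rho$. Let $K(\rho)$ be the least constant such that

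$$\int_QH_\rho(u)\le K(\rho)\int_Q|\nabla v|^2\qquad\text{for all admissible }v\in H^1(Q).$$

Then

$$\frac2{\pi^2\alpha'(\rho)}\le K(\rho)\le\frac2{\pi^2\inf\alpha'}.\tag{2.2}$$

For the lower bound take $u=\rho+\varepsilon\cos\pi x_1$ and let $\varepsilon\to0$. For the upper bound choose $r$ with $\alpha(r)=\int v^2$. Then $\int H_\rho(u)\le\int H_r(u)\le\mathrm{Ent}_Q(v^2)/\inf\alpha'$, where the infimum is needed only between $\inf u$ and $\sup u$. The logarithmic Sobolev constant of $Q$ is $2/\pi^2$, which gives the claim.

THEOREM 2.1. *Assume (LG) and (M). Then*

$$\lim_{L\to\infty}\ \sup_{N\ge1}\Big|\frac{s(L,N)}{L^2}-K\Big(\frac N{L^d}\Big)\Big|=0.$$

*Consequently, by (2.2), formula (1.1) holds.*

For general rates, let $\kappa(k)$ be $1$, $\log(ek)$ or $k^{1-2/d}$ according as $d=1$, $d=2$ or $d\ge3$. Define

$$\Phi(k)=\sum_{j=1}^k\log(e+c(j)),\qquad\vartheta(k)=\frac{\kappa(k)\Phi(k)}{k\,c(k)},\qquad\Theta_N=\max_{1\le k\le N}\vartheta(k).$$

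THEOREM 2.2. *Let $N=N_L$ satisfy $N/L^d\to\rho\in(0,\infty)$.*

1. *If $d\ge3$, then $s(L,N)=O(L^2)$ if and only if $\vartheta$ is bounded.*
2. *If $c$ is nondecreasing, then $s(L,N)\asymp L^2\Theta_N$ in every dimension.*
3. *If $\vartheta(k)\to0$, then $s(L,N)/L^2\to K(\rho)<\infty$ in every dimension.*

We do not characterize the nonmonotone diffusive rates for $d\le2$. Nor do we identify the limit when $\vartheta$ is bounded but does not tend to zero.

**3. Outline of the proof.** In all upper bounds we take $g\ge0$ with $\nu[g^2]=1$, and put $P=g^2\nu$. Terms $o(1)$ refer to $L\to\infty$ and are uniform in $g$.

3.1. *Step 1: one-particle inequalities.* For $\phi$ on a box, let $D(\phi)$ be the sum of $(\phi(x)-\phi(y))^2$ over the edges, and let $\|\phi\|^2=\sum_x\phi(x)^2$. For $|\zeta|=N-1$ put $g_\zeta(x)=g(\zeta+\delta^x)$ and $\hat w(\zeta)=w(\zeta)/Z^N_\Lambda$. As in [8], for any function $\Psi$,

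$$\sum_\zeta\hat w(\zeta)\Psi(\zeta)g_\zeta(x)^2=P[c(\eta_x)\Psi(\eta-\delta^x)],\qquad\mathcal E(g)=\sum_\zeta\hat w(\zeta)D(g_\zeta).\tag{3.1}$$

For $A\subset\Lambda$ define

$$\mathrm{ent}_A(\phi^2)=\inf_{b>0}\sum_{x\in A}\big(\phi^2\log(\phi^2/b)-\phi^2+b\big).$$

This increases with $A$, and the optimal $b$ is the average of $\phi^2$ on $A$. Chen and Sheu [4] proved that for the walk on an even cycle the logarithmic Sobolev constant, in our convention, is twice the inverse gap. Folding the cycle onto a segment and tensorizing gives, on any box with sides at most $L$,

$$\mathrm{ent}(\phi^2)\le\lambda_LD(\phi),\qquad\lambda_L=\frac1{1-\cos(\pi/L)}\sim\frac{2L^2}{\pi^2}.\tag{3.2}$$

The gradient of $\mathrm{ent}_A(\phi^2)$ is $2\phi\log y$, where $y=\phi^2/b\le n$. Since $y\log^2y\le C\log(e+y)(y\log y-y+1)$,

$$\big|\mathrm{ent}_A(\phi_1^2)^{1/2}-\mathrm{ent}_A(\phi_2^2)^{1/2}\big|\le C\sqrt{\log L}\,\|\phi_1-\phi_2\|_{\ell^2(A)}.\tag{3.3}$$

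Let $p_t$ be the heat kernel of the form $L^2D$ on $\Lambda$. Its cosine expansion gives $p_t\le C_t/n$. Put $D_t(\phi)=\frac1{2t}\sum_{x,y}p_t(x,y)(\phi(x)-\phi(y))^2$. By the spectral theorem,

$$L^2D(p_{t/2}\phi)\le D_t(\phi)\le L^2D(\phi)\wedge t^{-1}\|\phi\|^2,\qquad\|\phi-p_{t/2}\phi\|^2\le tD_t(\phi).\tag{3.4}$$

We identify functions on $\Lambda$ with step functions on $Q$. Let $\tilde\phi$ be the multilinear interpolation of $p_{t/2}\phi$ between cell centers, with reflection at $\partial Q$. Its values lie between $\min\phi$ and $\max\phi$, and for $t\ge L^{-2}$,

$$\int_Q|\nabla\tilde\phi|^2\le D_t(\phi)/n,\qquad\int_Q(\tilde\phi-\phi)^2\le CtD_t(\phi)/n.\tag{3.5}$$

3.2. *Step 2: block counts.* Partition $\Lambda$ into boxes $B$, called blocks, with sides in $[\ell,2\ell]$. Let $M=(M_B)$ be the vector of their particle numbers, and put $u_x=M_B/|B|$ for $x\in B$. Under $\nu$, the law of $M$ is proportional to $\prod_B1/a_B(M_B)!$, where

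$$a_B(k)=Z_B^{k-1}/Z_B^k=\nu_B^k[c(\eta_x)],\qquad a_B(0)=0.$$

PROPOSITION 3.1. *Assume (A) and $R<\infty$, or (LG), (M) and $R=\infty$. As $m=|B|\to\infty$, uniformly in $u=k/m\le R$:*

*(a) $\mu_u(M_B=k)\asymp(1+k)^{-1/2}$;*

*(b) $m\big(\sqrt{a_B(k)}-\sqrt{\alpha(u)}\big)^2\to0$;*

*(c) $m\,(a_B(k+1)-a_B(k))-\alpha'(u)\to0$.*

We use (a) together with Chernoff's bound and the identity

$$\mu_\rho(\eta)=e^{-mH_\rho(u)}\mu_u(\eta)\qquad\text{if $\eta$ has $um$ particles on $m$ sites.}\tag{3.6}$$

Given $M$, the measure $\nu$ is a product over blocks. Hence

$$\mathrm{Ent}_\nu(g^2)\le\mathcal H+\sum_B\nu\big[\mathrm{Ent}_{\nu_B^{M_B}}(g^2)\big],\qquad\mathcal H=\sum_MP(M)\log\frac{P(M)}{\nu(M)}.\tag{3.7}$$

Below, $J$ is a count vector with total $N-1$ and $e_B$ is a unit vector. For $x\in B$ set

$$G_J(x)=P[c(\eta_x);\,M=J+e_B]^{1/2},\qquad F_J(x)=\big(a_B(J_B+1)P(M=J+e_B)\big)^{1/2}.$$

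By (3.1), $G_J(x)$ is the $\ell^2(\hat w)$ norm of $\zeta\mapsto g_\zeta(x)$ over configurations with counts $J$. The triangle inequality gives

$$\sum_JD(G_J)\le\mathcal E(g).\tag{3.8}$$

For $p,q>0$ we have $(F-F')^2\ge(1-q/p)F^2+(1-p/q)F'^2$. So if $\omega\ge0$ and $p,q>0$ are functions of $J$, and $x\in B$, $y\in B'$, then

$$\sum_J\omega\,(F_J(x)-F_J(y))^2\ge P\Big[a_B(M_B)\big(\omega-\tfrac{\omega q}p\big)(M-e_B)+a_{B'}(M_{B'})\big(\omega-\tfrac{\omega p}q\big)(M-e_{B'})\Big].\tag{3.9}$$

3.3. *Step 3: entropy of the block counts.*

PROPOSITION 3.2. *Let $A$ be a union of blocks. For each $B\subset A$ let $I_B\subset\mathbb N$ be an interval such that $|B|(a_B(k+1)-a_B(k))\ge\delta>0$ whenever $k,k+1\in I_B$. Let $\Gamma$ be the set of count vectors with entries in $I_B$ for $B\subset A$ and prescribed entries elsewhere. Then*

$$\sum_{M\in\Gamma}P(M)\log\frac{P(M|\Gamma)}{\nu(M|\Gamma)}\le\frac1\delta\sum_{J\in\Gamma}\mathrm{ent}_A(F_J^2).$$

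3.4. *Step 4: estimates inside a block.* With $\nu'=\nu_B^k$, let $b(B,k)$ be the least constant such that, for all $g$,

$$\mathrm{Ent}_{\nu'}(g^2)+\sum_{x\in B}\Big(\nu'[c(\eta_x)g^2]^{1/2}-\big(a_B(k)\nu'[g^2]\big)^{1/2}\Big)^2\le b(B,k)\,\mathcal E_{\nu'}(g).$$

Suppose $b(B,k)\le b$ for $k\le R|B|\wedge N$. Averaging over the configuration outside $B$ and using Minkowski's inequality, we get

$$\sum_B\nu\big[\mathrm{Ent}_{\nu_B^{M_B}}(g^2);M_B\le R|B|\big]+\sum_J\sum_{B:J_B+1\le R|B|}\|F_J-G_J\|^2_{\ell^2(B)}\le b\,\mathcal E(g).\tag{3.10}$$

PROPOSITION 3.3. *For large $\ell$ the following hold.*

1. *Under (LG) and (M), $b(B,k)\le C\ell^2$ for all $k$.*
2. *Under (A), for fixed $R$, $b(B,k)\le\Theta_k\exp(|B|^{5/6})$ for $1\le k\le R|B|$.*

3.5. *Step 5: atypical blocks.* In the rest of this section, and in Section 6, we assume

$$\text{(A)},\qquad\Theta_N=O(N),\qquad\rho_L\to\rho\in(0,\infty),\qquad\ell=\lceil(\log L)^{7/(6d)}\rceil.$$

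This covers all the upper bounds of Theorem 2.2. Indeed $\vartheta\ge\kappa/c$ always, and $\vartheta\le C\kappa$ for nondecreasing $c$. The choice of $\ell$ gives $\ell^d/\log L\to\infty$, and (3.10) holds with $b=L^{o(1)}\Theta_N$ for each fixed $R$. Put

$$Y_R=\sum_{x:\,u_x>R}\Phi(\eta_x).$$

PROPOSITION 3.4. *For every large $R$, $P[Y_R]\le C\Theta_NL^2\mathcal E(g)+o(1)$. If $\vartheta(k)\to0$, then $C\Theta_N$ can be replaced by a constant that tends to zero as $R\to\infty$.*

Let $\mu=\mu_{\rho_L}$ and $R\ge1$. By (3.6), Proposition 3.1(a) and $\Phi(k)\ge k\vee\log c(k)!$,

$$\begin{aligned}-\log\mu(M_B)&\le|B|\big(H_\rho(M_B/|B|)+o(1)\big)&&\text{if }M_B\le R|B|,\\-\log\mu(M_B)\le-\log\mu(\eta|_B)&\le C\textstyle\sum_{x\in B}\Phi(\eta_x)&&\text{if }M_B>R|B|,\end{aligned}\tag{3.11}$$

with $C$ independent of $R$. On blocks of the second kind we use $\mathrm{Ent}_{\nu'}(f)\le\nu'[f\log(1/\nu')]$ and $\nu'(\eta|_B)\ge\mu(\eta|_B)$. Then (3.7) and (3.10) give

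$$\mathrm{Ent}_\nu(g^2)\le\mathcal H+L^{o(1)}\Theta_N\mathcal E(g)+CP[Y_R].\tag{3.12}$$

Fix a closed interval $I\subset[0,R]$ with $\rho$ in its interior. A block, and each of its sites, is *good* if its density is in $I$, and *bad* otherwise. Group count vectors into classes $\Gamma$ according to their bad blocks and the counts in those blocks. Let $A(\Gamma)$ be the set of good sites, and let $X$ be the number of bad sites with $u_x\le R$.

PROPOSITION 3.5. *For each configuration of $N$ particles, with class $\Gamma$,*
$$-\log\nu(\Gamma)\le C_IY_R+C_{I,R}X+o(1).$$

Let $\mathcal H_\Gamma$ be the contribution of $M\in\Gamma$ to $\mathcal H$. Propositions 3.1(c), 3.2 and 3.5 give

$$\mathcal H_\Gamma\le\frac{1+o(1)}{\min_I\alpha'}\sum_{J\in\Gamma}\mathrm{ent}_{A(\Gamma)}(F_J^2)+P\big[C_IY_R+C_{I,R}X+o(1);\,\Gamma\big].\tag{3.13}$$

3.6. *Concluding the proof of the upper bounds in Theorem 2.2(1) and (2).*

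LEMMA 3.6. *For each $\varepsilon>0$ there is $\beta>0$, depending only on $\varepsilon$, such that the following holds. If $\mathrm{Ent}_\nu(g^2)\le s'\mathcal E(g)+\beta\nu[g^2]$ for all $g\ge0$, then $s(L,N)\le(1+\varepsilon)s'$.*

Take $I=[0,R]$ with $R$ large, so that $X=0$. In (3.13) replace $F_J$ by $G_J$, using (3.3) and (3.10) with $R+1$. Then apply (3.2) and (3.8). With (3.12) and Proposition 3.4 this yields
$$\mathrm{Ent}_\nu(g^2)\le C\Theta_NL^2\mathcal E(g)+o(1).$$
By Lemma 3.6, $s(L,N)\le C\Theta_NL^2$.

**4. The main estimates: proofs of Propositions 3.2–3.5 and Lemma 3.6.**

PROOF OF PROPOSITION 3.2. Discard the blocks outside $A$, and suppose first that every $I_B=\mathbb N$. Put $r_B=|B|a_B$ and $W(M)=\prod_B1/a_B(M_B)!$. For $f\ge0$ on vectors of a given total, let $\bar f$ be its $W$-average, and let $\langle f\rangle_J=|A|^{-1}\sum_B|B|f(J+e_B)$. We claim that, for $\delta'<\delta$,

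$$\mathcal J(f)=\sum_JW(J)\sum_B|B|f(J+e_B)\log\frac{f(J+e_B)}{\langle f\rangle_J}-\delta'\sum_MW(M)f(M)\log\frac{f(M)}{\bar f}\ \ge0.$$

Taking $f=P/\nu$ and $\delta'\uparrow\delta$ then gives the assertion.

The functional $\mathcal J$ is continuous and homogeneous. Let $f$ minimize it subject to $\bar f=1$. If $f$ had a zero, connectivity would give $M$ and $B$ with $f(M)=0$, $M_B\ge1$ and $\langle f\rangle_{M-e_B}>0$. Raising $f(M)$ to $\varepsilon$ and renormalizing would lower $\mathcal J$ by at least $W(M)(r_B(M_B)-\delta')\varepsilon\log(1/\varepsilon)-O(\varepsilon)>0$. Hence $f>0$, and the Lagrange condition is

$$\sum_Br_B(M_B)\log\frac{f(M)}{\langle f\rangle_{M-e_B}}=\delta'\log f(M)+\text{const}.$$

Choose $J$ and blocks $B_1,B_2$ that maximize $\Delta=\log(f(M^1)/f(M^2))$, where $M^i=J+e_{B_i}$. Subtracting the equations at $M^1$ and $M^2$ gives

$$\delta'\Delta=\sum_Br_B(J_B)\Big(\Delta-\log\frac{\langle f\rangle_{M^1-e_B}}{\langle f\rangle_{M^2-e_B}}\Big)+d_1\log\frac{f(M^1)}{\langle f\rangle_J}+d_2\log\frac{\langle f\rangle_J}{f(M^2)},$$

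where $d_i=r_{B_i}(J_{B_i}+1)-r_{B_i}(J_{B_i})\ge\delta$. By maximality of $\Delta$, each term of the sum is nonnegative, and so are the last two logarithms. Those two logarithms add up to $\Delta$, so $\delta'\Delta\ge\delta\Delta$. Thus $\Delta=0$, $f$ is constant, and $\min\mathcal J=0$.

For general intervals, shift $\min I_B$ to $0$ and reset the rate there to $0$. Beyond $\max I_B$, continue $r_B$ linearly with a large slope. The claim applies to these rates. Keep $f=P/\nu$ fixed and send the slope to infinity. Up to a constant factor, $W$ converges to the original weight restricted to $\Gamma$, and the result follows. $\square$

PROOF OF PROPOSITION 3.3(1). Let $m=|B|$, $a=a_B(k)$, and let $s_B$ be the supremum over $k$ of the logarithmic Sobolev constants in $B$. Caputo and Posta [2, Proposition 3.2] prove that, for large $m$ and all $k$,

$$\mathrm{Cov}_{\nu'}\Big(g^2,\sum_xc(\eta_x)\Big)^2\le k\,\nu'[g^2]\big(C\mathcal E^{\rm mf}(g)+\mathrm{Ent}_{\nu'}(g^2)\big).$$

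Here $\mathcal E^{\rm mf}$ is the form in which a particle jumps from $x$ to each site at rate $c(\eta_x)/m$. By (3.1) and the one-particle Poincaré inequality, $\mathcal E^{\rm mf}\le C\ell^2\mathcal E_{\nu'}$.

Let $\phi(x)=\nu'[c(\eta_x)g^2]^{1/2}$, with quadratic mean $\hat\phi$. As in (3.8), $D(\phi)\le\mathcal E_{\nu'}(g)$, so $\|\phi-\hat\phi\|^2\le C\ell^2\mathcal E_{\nu'}(g)$. Since $ma\asymp k$,

$$m\big(\hat\phi-(a\nu'[g^2])^{1/2}\big)^2\le\frac{\mathrm{Cov}_{\nu'}(g^2,\sum_xc(\eta_x))^2}{ma\,\nu'[g^2]}\le C(\ell^2+s_B)\mathcal E_{\nu'}(g).$$

Hence $b(B,k)\le C(\ell^2+s_B)$. This is finite, by the theorem of [6] applied along a Hamiltonian path of $B$.

Now apply Steps 1–4 with $B$ in place of $\Lambda$, using blocks of a large fixed scale $\ell_0$. Inequality (3.10) holds with $R=\infty$ and a fixed constant, and Proposition 3.2 holds with all intervals equal to $\mathbb N$ and $\delta=\frac12\inf\alpha'$. By (3.7), (3.3), (3.2) and (3.8), $s_B\le C(\lambda_{2\ell}+\log\ell)\le C\ell^2$. $\square$

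PROOF OF PROPOSITION 3.3(2). We first prove that

$$\mathrm{Var}_{\nu'}(g)\le\exp(Cm^{4/5}\log m)\,\mathcal E_{\nu'}(g).\tag{4.1}$$

We use paths that update the sites in a random balanced order, as in [12]. Let $r=\lceil m^{1/4}\rceil$, and give the sites independent uniform labels $T_z\in\{1,\dots,r\}$. For configurations $\eta,\eta'$, let $h^j$ equal $\eta'$ on $\{T\le j\}$ and $\eta$ elsewhere. Call $\zeta$ *compatible* if $\zeta\le\eta\vee\eta'$ and $\zeta$ differs from some $h^j$ at no more than $4m^{4/5}$ sites.

Suppose $|\eta|=|\eta'|=k$. At most $2Rm^{3/4}$ sites have $\eta_z\vee\eta'_z>m^{1/4}$. At these sites replace $h^j_z$ by $\lfloor(1-j/r)\eta_z+(j/r)\eta'_z\rfloor$. By Hoeffding's inequality, with probability at least $1/2$, all the resulting configurations have total within $m^{4/5}$ of $k$, and each label occurs at most $m^{4/5}$ times.

On this event, correct each total to $k$ by adding or deleting particles, staying below $\eta\vee\eta'$. Join consecutive configurations by moving particles from sites in excess to sites in deficit. This joins $\eta$ to $\eta'$ by at most $rk$ moves $\zeta+\delta^x\to\zeta+\delta^y$, each with $\zeta$ compatible. Therefore

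$$(g(\eta)-g(\eta'))^2\le2(rk)^2m\ \mathbb E_T\sum_{\zeta\text{ compatible}}D(g_\zeta).$$

Let $\mu=\mu_{k/m}$. Since $\alpha(R)<\lim c$, we have $\mu([j,\infty))\le C\mu(j)$ for all $j$. Fix $T$ and $\zeta$, and sum over $j$ and the exceptional set of sites. This shows that the $\mu\otimes\mu$-probability that $\zeta$ is compatible is at most $\exp(Cm^{4/5}\log m)\mu(\zeta)$. Finally, $\nu'\le C\sqrt m\,\mu$ and $\mu(\zeta)\le\hat w(\zeta)/\alpha(k/m)\le Cm\,\hat w(\zeta)$. This proves (4.1).

Put $g_0=g-\nu'[g]$. Every $\zeta$ has a site with at most $R$ particles. Comparing $x$ with such a site and using (3.1), we get

$$\nu'[c(\eta_x)g_0^2]\le2m\,\mathcal E_{\nu'}(g)+Cm\,\mathrm{Var}_{\nu'}(g).\tag{4.2}$$

The two square roots in the definition of $b(B,k)$ differ from $\sqrt a\,|\nu'[g]|$ by at most $\nu'[c(\eta_x)g_0^2]^{1/2}$ and $(a\nu'[g_0^2])^{1/2}$ respectively, and $a=a_B(k)\le C$.

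For the entropy, Rothaus' lemma gives $\mathrm{Ent}_{\nu'}(g^2)\le\mathrm{Ent}_{\nu'}(g_0^2)+2\nu'[g_0^2]$. Moreover $\mathrm{Ent}_{\nu'}(g_0^2)\le\nu'[g_0^2\log(1/\nu')]$, and

$$\log\frac1{\nu'(\eta)}\le C\sum_x(1+\Phi(\eta_x))\le Cm+Ck\Theta_k\sum_xc(\eta_x).$$

Now apply (4.2) and (4.1). $\square$

PROOF OF PROPOSITION 3.4. *A Sobolev inequality.* Let $\bar\phi$ be the mean of $\phi$ on $\Lambda$. Suppose $\xi\in\mathbb N^\Lambda$, $|\xi|\le Cn$ and $n(b-\bar\phi)^2\le CL^2D(\phi)$. Then

$$\sum_{x:\xi_x\ge1}\frac{\xi_x}{\kappa(\xi_x)}(\phi(x)-b)^2\le CL^2D(\phi).\tag{4.3}$$

It suffices to treat $b=\bar\phi$. For $d=1$ use $\max(\phi-\bar\phi)^2\le LD(\phi)$. For $d\ge3$ use Hölder's inequality and $\|\phi-\bar\phi\|^2_{\ell^{2d/(d-2)}}\le CD(\phi)$. For $d=2$ use Trudinger's inequality $\sum_x\exp\{(\phi(x)-\bar\phi)^2/(CD(\phi))\}\le Cn$, together with $ky/\log(ek)\le k+e^y$.

*A reference level.* Choose $\rho<\rho_1<\rho_2$ and $\alpha_1=\alpha(\rho_2)<\alpha_2<\lim c$. Put

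$$S_k=\sum_{j\le k}(\rho_1-j)\mu_{\rho_2}(j),\qquad q(k)=\frac{S_k^+}{\alpha_1\mu_{\rho_2}(k)},\qquad\mathcal A(\eta)=\sum_yq(\eta_y).$$

The function $q$ has finite support, and
$$\alpha_1q(k)-c(k)q(k-1)=(S_k^+-S_{k-1}^+)/\mu_{\rho_2}(k)\ge\rho_1-k.$$
Sum this over the sites. For large $L$ and $|\eta|\le N$ we obtain

$$\mathcal A(\eta)\ge n/C,\qquad\sum_y\frac{c(\eta_y)q(\eta_y-1)}{\mathcal A(\eta-\delta^y)}\le\alpha_1.\tag{4.4}$$

Let $b_\zeta=\big(\sum_yq(\zeta_y)g_\zeta(y)^2/\mathcal A(\zeta)\big)^{1/2}$. Then $n(b_\zeta-\bar g_\zeta)^2\le C\|g_\zeta-\bar g_\zeta\|^2\le CL^2D(g_\zeta)$.

*Absorption.* Fix $\gamma>0$ with $e^{2\gamma}\alpha_1<\alpha_2$. For $x\in B$ put

$$\theta_x(\eta)=e^{-\gamma|B|(R-u_x)^+}\mathbf 1(u_x\ge R/2),\qquad V_\zeta(x)=\theta_x(\zeta+\delta^x)\frac{\Phi(\zeta_x+1)}{c(\zeta_x+1)}.$$

Applying (4.3) with $\xi_x=\zeta_x+1$ gives

$$\sum_xV_\zeta(x)g_\zeta(x)^2\le e^\gamma b_\zeta^2\sum_xV_\zeta(x)+C\Theta_NL^2D(g_\zeta).\tag{4.5}$$

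The function $Y=\sum_x\theta_x\Phi(\eta_x)$ satisfies $Y\ge Y_R$ and $\sum_x\theta_x\le2Y/R$. Also $\Phi(k+1)/c(k+1)\le\Phi(k)/\alpha_2+C$. So for $\zeta\le\eta$,

$$V_\zeta(x)\le e^\gamma\theta_x(\eta)\big(\Phi(\eta_x)/\alpha_2+C\big)+CN\Theta_Ne^{-\gamma R\ell^d/2}.$$

Sum (4.5) against $\hat w$ and use (3.1) and (4.4). The result is

$$P[Y]\le e^{2\gamma}\alpha_1\big(\alpha_2^{-1}+C/R\big)P[Y]+C\Theta_NL^2\mathcal E(g)+o(1).$$

For large $R$ the first term on the right can be absorbed, which proves the first assertion.

The function $V_\zeta$ is supported on at most $Cn/R$ sites. For the sites with $\zeta_x<j$, apply (4.3) instead with $\xi=\lfloor R\rfloor$ on this support. This replaces $\Theta_N$ in (4.5) by $\sup_{k>j}\vartheta(k)+C_j\kappa(R)/R$. Taking $j$ and then $R$ large proves the second assertion. $\square$

PROOF OF PROPOSITION 3.5. If there is no bad block, then $1-\nu(\Gamma)\le Cn^{3/2}e^{-\ell^d/C}\to0$. Otherwise put $z=\sum_{B\text{ bad}}(|B|+M_B)$, so that $\ell^d\le z\le2Y_R+(R+1)X$.

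Let the good blocks have $n'$ sites and $\rho'n'$ particles. Let $E$ be the event that these blocks are good and have this total. Then $\nu(\Gamma)\ge\mu(E)\prod_{B\text{ bad}}\mu(M_B)$. By (3.11), it suffices to show that $-\log\mu(E)\le C_Iz$.

Prescribing every count gives $-\log\mu(E)\le C_In$, so we may assume that $z/n$ is small. Since $n'|\rho'-\rho_L|\le Cz$, the density $\rho'$ is then well inside $I$, and $n'H_{\rho_L}(\rho')\le Cz$. Moreover $\mu_{\rho'}(E)\ge C^{-1}n^{-1/2}-2ne^{-\ell^d/C_I}$. We conclude by (3.6), since $\log n=o(z)$. $\square$

PROOF OF LEMMA 3.6. The hypothesis extends to signed $g$, because $\mathcal E(|g|)\le\mathcal E(g)$. If $\nu(g\ne0)\le1/2$, then $\mathrm{Ent}_\nu(g^2)\ge\nu[g^2]\log2$. Splitting at a median gives $\mathrm{Var}_\nu\le2s'\mathcal E$ for $\beta\le1/10$.

By homogeneity, write $g=1+rh$ with $r>0$, $\nu[h]=0$ and $\nu[h^2]=1$. Put $E=s'\mathcal E(h)\ge1/2$ and $I(r)=r^{-2}\mathrm{Ent}_\nu((1+rh)^2)$. We must show that $I(r)\le(1+\varepsilon)E$. For $r\ge r_0=\beta^{1/4}$, the hypothesis gives $I(r)\le E+2\sqrt\beta$.

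For $r\le r_0$ we have $I(r)=\nu[h^2\psi(rh)]-1+O(r^2)$, where
$$\psi(y)=y^{-2}\big((1+y)^2\log((1+y)^2)-2y\big).$$
Since $\psi(y)=3+O(y)$ near zero and $\psi(y)-\log(1+y^2)$ is bounded,

$$I(r)-I(r_0)\le C\nu[h^2(1\wedge r_0|h|)]+Cr_0^2\le C\sqrt{r_0}+\frac{C\nu[h^2\log^+h^2]}{\log(1/r_0)}.$$

The hypothesis also gives $\nu[h^2\log^+h^2]\le E+2$. Taking $\beta$ small completes the proof. $\square$

**5. The sharp constant I: upper bound in Theorem 2.1.** In this section $\rho=\rho_L$, $K=K(\rho)\asymp1$, and all estimates are uniform in $N$. Take
$$\ell=\lceil L/\log^2L\rceil,\qquad t=1/\log^2L.$$
The symbol $\Pi$ denotes any quantity bounded by a power of $\log L$, such as the number $k$ of blocks.

For a function $f\ge0$ of the counts, define $F_J$ from $P=f\nu$ and put $\bar{\mathcal E}(f)=\sum_JD_t(F_J)$. For $f=\nu[g^2|M]$, Proposition 3.3(1), (3.10), (3.4), (3.7) and (3.8) give

$$\mathrm{Ent}_\nu(g^2)\le\mathrm{Ent}_\nu(f)+C\ell^2\mathcal E(g),\qquad\bar{\mathcal E}(f)\le(L+C\ell/\sqrt t)^2\mathcal E(g).$$

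By Lemma 3.6, it therefore suffices to prove, for $\nu[f]=1$, that

$$\mathrm{Ent}_\nu(f)\le(K+o(1))\bar{\mathcal E}(f)+o(1).\tag{5.1}$$

5.1. *Perturbation of profiles.* Let $v_0=\sqrt{\alpha(\rho)}$ and $h(v)=H_\rho(\alpha^{-1}(v^2))$. By (2.1), $h(v)\asymp v^2\log(v^2/v_0^2)-v^2+v_0^2$ and $|h'(v)|\le Cv|\log(v/v_0)|$. As for (3.3), it follows that

$$(v-v_0)^2\le Ch(v),\qquad|\sqrt{h(v)}-\sqrt{h(v')}|\le C|v-v'|\log^{1/2}\Big(e+\frac{v+v'}{v_0}\Big).\tag{5.2}$$

Let $\|\cdot\|_p$ be the norm of $L^p(Q)$. If $v$ is admissible, then $\|v\|_2\asymp v_0$. If also $v'\ge0$ and $\|v-v'\|_2/v_0$ is small, then

$$\lambda v'\text{ is admissible for some }\lambda\text{ with }|\lambda-1|\le C\|v-v'\|_2/v_0.\tag{5.3}$$

Indeed, $\int\alpha^{-1}(\lambda^2v'^2)$ is within $Cv_0\|v-v'\|_2$ of $\rho$ at $\lambda=1$, and its derivative has order $\lambda v_0^2$.

For any configuration put $v_x=\sqrt{\alpha(u_x)}\le\Pi v_0$. We claim that

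$$\sum_xH_\rho(u_x)\le(K+o(1))D_t(v).\tag{5.4}$$

Let $E^2=D_t(v)/n$. Since $\int h(v)\le Cv_0^2\log L$, we may assume $E^2\le Cv_0^2\log L$. By (3.5) and (5.3), some $\lambda\tilde v$ is admissible, with $\lambda\to1$ and $\|\lambda\tilde v-v\|_2\le C\sqrt tE$. By (5.2), $(\int h(v))^{1/2}\le(\lambda\sqrt K+C\sqrt{t\log L})E$, which is (5.4).

5.2. *A defective inequality.* Let $\nu[f]=1$ and $U=P[\sum_xH_\rho(u_x)]$. For $x\in B$ put $r_x=\sqrt{a_B(M_B)}$ and $\Delta_x=\sqrt{a_B(M_B+1)}-r_x$. Proposition 3.1(c) gives $\Delta_x\ge0$ and $\Delta_x^2+2r_x\Delta_x\le C\ell^{-d}$.

For $B\ne B'$, use (3.9) with $\omega=1$, $p^2=a_B(J_B+1)$ and $q^2=a_{B'}(J_{B'}+1)$:

$$\sum_J(F_J(x)-F_J(y))^2\ge P\big[(r_x-r_y)^2-r_x\Delta_y-r_y\Delta_x\big]\ge(1-2t)P[(r_x-r_y)^2]-\frac C{t\ell^d}.$$

Sum against $p_t(x,y)/2t$. Since $D_t(r-v)\le\Pi$ by Proposition 3.1(b), inequality (5.4) yields

$$U\le(K+o(1))\bar{\mathcal E}(f)+\Pi.\tag{5.5}$$

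By (3.6) and Proposition 3.1(a),

$$\mathrm{Ent}_\nu(f)\le U+\frac{k-1}2\log N+Ck+\sum_MP(M)\log P(M).\tag{5.6}$$

Since $N$ is arbitrary, the term $\log N$ must be cancelled. Drop the coordinate of one block $B_0$, and regard $\psi=\sqrt{P(M)}$, extended by zero, as a function on $\mathbb Z^{k-1}$. Applying (3.2) in cubes of side $\lceil z\rceil$ gives, for every $z>0$,

$$\sum\psi^2\log\psi^2\le-(k-1)\log z+4z^2D(\psi).$$

The edges of this lattice have the form $\{J+e_B,J+e_{B_0}\}$. Set $F_J=0$ if $J$ has a negative entry. For $x\in B$ we then have
$$v_0\psi(J+e_B)=F_J(x)+((v_0-r_x)\psi)(J+e_B).$$
Since $F_J$ is constant on blocks, the spectral gap of $D_t$ gives $\ell^d(F_J(x)-F_J(y))^2\le CD_t(F_J)$. By (5.2) and Proposition 3.1(b), $\ell^dP[(v_0-r_x)^2]\le C(U+1)$.

As $N\asymp nv_0^2$, we get $ND(\psi)\le\Pi_0(\bar{\mathcal E}(f)+U+1)$, where $\Pi_0$ is a fixed power of $\log L$. Choose $z^2=N/(\Pi_0\log L)$. Then (5.5), (5.6) and homogeneity give, for all $f\ge0$,

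$$\mathrm{Ent}_\nu(f)\le(K+o(1))\bar{\mathcal E}(f)+\Pi\,\nu[f].\tag{5.7}$$

5.3. *Removing the defect.* Let $\Xi=\max_x|u_x-\rho|/\sqrt{1+\rho}$ and $\tau=1/\log L$. By [6, Proposition 4.1], the marginal of $\nu$ on a block is at most $C\mu_\rho$. Chernoff's bound therefore gives $\nu(\Xi>\tau)\le e^{-n/\Pi}$.

Put $\theta=\frac\pi2\{1\wedge(\Xi/\tau-1)^+\}$, $f_1=f\cos^2\theta$ and $f_2=f\sin^2\theta$. Moving one particle changes $\theta$ by at most $\Pi/(n\sqrt{1+\rho})$. Also $\sum_J\|F_J\|^2=P[\sum_B|B|a_B(M_B)]\le CN$. From $|Fe^{i\theta}-F'e^{i\theta'}|^2\le(F-F')^2+FF'(\theta-\theta')^2$ we obtain

$$\bar{\mathcal E}(f_1)+\bar{\mathcal E}(f_2)\le\bar{\mathcal E}(f)+\Pi/n.$$

The function $f_2$ is supported on $\{\Xi>\tau\}$, so $\mathrm{Ent}_\nu(f_2)\ge\nu[f_2]\,n/\Pi$. This absorbs the defect in (5.7), and $\mathrm{Ent}_\nu(f_2)\le(K+o(1))\bar{\mathcal E}(f_2)$.

The function $f_1$ is supported on $\Gamma=\{\Xi\le2\tau\}$, and $\nu(\Gamma)\to1$. By (2.1) and Proposition 3.1(c), Proposition 3.2 applies with $\delta=\alpha'(\rho)-o(1)$. By (3.2)–(3.4), $\mathrm{ent}(\phi^2)\le(2/\pi^2+o(1))D_t(\phi)$. With (2.2), this gives $\mathrm{Ent}_\nu(f_1)\le(K+o(1))\bar{\mathcal E}(f_1)+o(1)$.

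Since $\mathrm{Ent}_\nu(f)\le\mathrm{Ent}_\nu(f_1)+\mathrm{Ent}_\nu(f_2)$, inequality (5.1) follows. $\square$

**6. The sharp constant II: upper bound in Theorem 2.2(3).** We return to the setting of Section 3.5, with $\vartheta(k)\to0$. The constant $K=K(\rho)$ is finite, by Section 3.6 and the lower bound of Section 7.2.

Fix $\varepsilon>0$ and put $\mathcal R=L^2\mathcal E(g)+\mathrm{Ent}_\nu(g^2)$. Call a term *small* if it is at most $\varepsilon\mathcal R+o(1)$ for large $L$. Choose $I=[\rho-\tau,\rho+\tau]\subset(0,\infty)$ with $2/(\pi^2\min_I\alpha')<K+\varepsilon$. By Proposition 3.4, choose $R$ so that the multiples of $P[Y_R]$ below are small. Their coefficients do not depend on $R$.

Let $T$ be the number of sites with $|u_x-\rho|>\tau/4$. For a small fixed $\theta>0$, Chernoff's bound gives $\nu[e^{\theta T}-1]\le C\sqrt n\,((1+e^{-\ell^d/C})^n-1)\to0$. By the entropy inequality,

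$$P[T]\le C_\tau\mathrm{Ent}_\nu(g^2)+o(1).\tag{6.1}$$

For $\beta>0$, to be chosen, let
$$\chi=1\wedge\big(\#\{\text{bad sites}\}/(\beta n)-1\big)^+.$$
This is a function of the class $\Gamma$. It changes by $o(1)$ when a particle is removed, and $n\chi\le T/\beta$.

6.1. *A two-block estimate.* Fix $t\in(0,1)$, and put $\varphi_t=(\sqrt\alpha\vee t)\wedge t^{-1}$. Let $\sigma_1,\sigma_2:[0,\infty)\to[0,1]$ be continuous with compact support. Suppose that either $\chi'=\chi$, or $\chi'=1$ and $\sigma_1$ vanishes on $[\rho-\tau/2,\rho+\tau/2]$. Then

$$P\Big[\frac{\chi'}{2t}\sum_{x,y}p_t(x,y)\sigma_1(u_x)\sigma_2(u_y)\big(\varphi_t(u_x)-\varphi_t(u_y)\big)^2\Big]\le L^2\sum_J\chi'(J)D(G_J)+o(\mathcal R)+o(1).\tag{6.2}$$

To see this, use (3.9) with $\omega=\chi'\sigma_1(u_x)\sigma_2(u_y)$, $p=\varphi_t(u_x)$ and $q=\varphi_t(u_y)$. By Proposition 3.1(b) and uniform continuity, the integrand in (3.9) equals, up to $o(1)$,

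$$\omega\,(p-q)\big(\alpha(u_x)/p-\alpha(u_y)/q\big)\ge\omega\,(p-q)^2.$$

The inequality holds because $\alpha/\varphi_t-\varphi_t$ is nondecreasing. The error vanishes unless $T\ge\beta n/2$ in the first case, and unless $|u_x-\rho|>\tau/4$ in the second. Summed against $p_t/2t$, it contributes $o(1)P[T]$, which (6.1) controls. Finally replace $F_J$ by $G_J$ using (3.10), and apply (3.4).

6.2. *Few bad sites.* Since $p_t\le C_t/n$,

$$X\le\sum_{x\text{ bad},\ u_x\le R}\ \sum_{y:\,|u_y-\rho|\le\tau/4}p_t(x,y)+C_tXT/n.$$

For the pairs in this sum, $|\varphi_t(u_x)-\varphi_t(u_y)|$ is bounded below uniformly in small $t$. Also $X\le2\beta n$ when $\chi<1$. So (6.2) with $\chi'=1$ gives

$$P[(1-\chi)X]\le C_\tau tL^2\mathcal E(g)+2\beta C_tP[T]+o(\mathcal R)+o(1).$$

Choose $t$ and then $\beta$ so that $C_{I,R}P[(1-\chi)X]$ is small. From (3.13), (3.3), (3.10) and (3.2),

$$\sum_\Gamma(1-\chi)\mathcal H_\Gamma\le(K+\varepsilon)L^2\sum_J(1-\chi(J))D(G_J)+\text{small terms}.\tag{6.3}$$

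6.3. *Many bad sites.* For every $\varepsilon'>0$ there is a new $t>0$ such that, for large $L$ and all configurations,

$$\sum_{x:u_x\le R}H_\rho(u_x)\le KD_t(\varphi_t(u))+Y_R+\varepsilon'n.\tag{6.4}$$

Otherwise there are counterexamples with $t\to0$ and $L\ge1/t$. Along them, $D_t(\varphi_t(u))/n$ and $Y_R/n$ are bounded, and $u\le2\rho_L$ on half of $Q$. By (3.5) and Rellich's theorem, a subsequence of $\varphi_t(u)$ converges almost everywhere to some $v\in H^1(Q)$, with $\int|\nabla v|^2\le\liminf D_t(\varphi_t(u))/n$. Hence $u\to\alpha^{-1}(v^2)$ almost everywhere.

For $R'\ge R$ and any $j$,

$$\sum_{x:u_x>R'}u_x\le jN/R'+Y_R\sup_{k>j}k/\Phi(k).$$

Since $\Phi(k)/k\to\infty$, the profiles $u$ are uniformly integrable, so $v$ is admissible. The upper limit of the left side of (6.4), divided by $n$, is then at most $\int H_\rho(\alpha^{-1}(v^2))\le K\int|\nabla v|^2$. This is a contradiction.

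Use (6.2) with $\chi'=\chi$ and $\sigma_1=\sigma_2=1$ on $[0,R']$. The omitted pairs contribute at most $t^{-3}N/R'$ to $D_t(\varphi_t(u))$, and this is at most $\varepsilon'n$ for large $R'$. Now $\mathcal H_\Gamma\le P[-\log\mu(M);\Gamma]$. So (3.11), (6.4) and (6.1) give, for $\varepsilon'$ small enough,

$$\sum_\Gamma\chi\,\mathcal H_\Gamma\le KL^2\sum_J\chi(J)D(G_J)+\text{small terms}.\tag{6.5}$$

Add (6.3) and (6.5), and use (3.8) and (3.12). We obtain $\mathrm{Ent}_\nu(g^2)\le KL^2\mathcal E(g)+C\varepsilon\mathcal R+o(1)$ with an absolute constant $C$. Apply Lemma 3.6 and let $\varepsilon\to0$. $\square$

**7. Lower bounds.**

7.1. *Product test functions.* For $v:\Lambda\to[0,\infty)$ let $g=\prod_xv_x^{\eta_x}$, $P=g^2\nu/\nu[g^2]$ and $\tilde Z^k=\sum_{|\eta|=k}wg^2$. By (3.1),

$$\mathcal E(g)/\nu[g^2]=(\tilde Z^{N-1}/\tilde Z^N)\,D(v).\tag{7.1}$$

Assume (LG) and (M), or (A) and $\rho_L\to\rho\in(0,\infty)$. Suppose $v=\sqrt{\alpha(u)}$, with $u_x\asymp\rho_L$ and $\sum_xu_x=N\to\infty$. Then $P$ is $\bigotimes_x\mu_{u_x}$ conditioned on $|\eta|=N$. By Lemma 8.1 below, $\tilde Z^{N-1}/\tilde Z^N\to1$, and the relative entropy of $P$ with respect to $\nu$ is

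$$U+P\Big[\sum_x(\eta_x-u_x)\log\frac{\alpha(u_x)}{\alpha(\rho_L)}\Big]+O(1),\qquad U=\sum_xH_{\rho_L}(u_x).$$

The random sum has variance $O(U)$ under the product measure. By Lemma 8.1, the marginal of $P$ on either half of $\Lambda$ has bounded density with respect to that measure. So the middle term is $O(\sqrt U)$, and

$$s(L,N)\ge(1-o(1))\,U/D(v)\qquad\text{if }U\to\infty.\tag{7.2}$$

Let $\phi(x)=\cos(\pi(x_1-\frac12)/L)$ and $u=\rho_L+\varepsilon_L\sqrt{\rho_L}\,\phi$, with $1/n\ll\varepsilon_L^2\ll1\wedge\rho_L$. Then (7.2) gives

$$s(L,N)\ge(2-o(1))L^2/(\pi^2\alpha'(\rho_L)).\tag{7.3}$$

This also holds for bounded $N$. In that case use $s\ge2\mathrm{Var}_\nu(g)/\mathcal E(g)$ with $g=\sum_x\phi(x)\eta_x$. Here $\mathrm{Var}_\nu(g)\ge(\rho_L-\rho_L^2)\|\phi\|^2$ by exchangeability, and $\mathcal E(g)=a_\Lambda(N)D(\phi)\sim c(1)\rho_LD(\phi)$.

7.2. *Theorem 2.2(3).* Sample a smooth, positive, nonconstant admissible $v$ on the lattice, and multiply it by $1+o(1)$ to make the mass $N$. Then (7.2) gives

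$$\int H_\rho(u)\le\liminf_L\frac{s(L,N)}{L^2}\int|\nabla v|^2.$$

For a general admissible $v\in H^1$, truncate to $[1/j,j]$, mollify, and multiply by the constant that restores admissibility. These constants tend to $1$: a fixed factor above $1$ eventually gives too much mass by Fatou's lemma, and one below $1$ gives too little by dominated convergence. Fatou's lemma then extends the inequality to $v$. Hence $\liminf s(L,N)/L^2\ge K(\rho)$.

7.3. *Theorem 2.1.* We use the notation of Section 5.1, along an arbitrary sequence $N=N_L$. Choose an admissible $v$ with $E=\|\nabla v\|_2>0$ and $\int h(v)\ge(K-1/L)E^2$. Fix $2<p<q$ with $H^1\subset L^q$.

Every moment of $\log(e+v/v_0)$ is bounded. So (5.2) and Hölder's inequality give
$$\int h(v)\le C\|v-v_0\|_2\|v-v_0\|_p\le Cv_0(v_0+E).$$
Hence $E\le Cv_0$ and $\|v\|_q\le Cv_0$. By interpolation, $\|v\|_1\asymp v_0$.

Run the Neumann heat flow from $v$ for a small fixed time $t$, and sample it at the cell centers to get $v'$. Then $v'\asymp v_0$ and $\mathrm{osc}\,v'\le C_tE$, with constants depending on $t$. Moreover

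$$L^{2-d}D(v')\le(1+o(1))E^2,\qquad\|v-v'\|_p\le(\varepsilon_t+o(1))E,$$

where $\varepsilon_t\to0$ as $t\to0$, by interpolation between $L^2$ and $L^q$. By (5.3), (5.2) and Hölder's inequality, an admissible multiple $\lambda v'$ satisfies

$$U\ge(K-C\varepsilon_t-o(1))\max\{nE^2,\ L^2D(\lambda v')\}.$$

Along subsequences where $U\to\infty$, apply (7.2). Along subsequences where $U$ is bounded, $E\to0$. Then $\alpha'=\alpha'(\rho)+o(1)$ over the range of the profile, by (2.1). The proof of (2.2), with (3.2), gives $U\le\lambda_LD(\lambda v')/(\alpha'(\rho)-o(1))$, and we apply (7.3).

In both cases $s(L,N)/L^2\ge K-C\varepsilon_t-o(1)$. Letting $t\to0$ completes the proof of Theorem 2.1.

7.4. *Theorem 2.2(2).* Let $k\le N$ maximize $\bar\vartheta(k)=\kappa(k)\log(e+c(k))/c(k)$. Then $\bar\vartheta(k)\ge\Theta_N$. By (7.3), we may assume that $d\ge2$ and that $k$ is large.

Let $A\subset A'$ be cubes at a corner of $\Lambda$. The side of $A$ is $r=\lceil(2N/k)^{1/d}\rceil$. The side of $A'$ is $2r$ if $d\ge3$, and $\lceil rk^{1/4}\rceil$ if $d=2$. Take $v=1$ on $A$ and $v=0$ outside $A'$, interpolating linearly if $d\ge3$ and logarithmically if $d=2$. Then $D(v)\le CL^{d-2}/\kappa(k)$.

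Every configuration of $N-1$ particles has fewer than $k$ particles on at least half the sites of $A$. Hence

$$\frac{|A|}2\,\frac{\tilde Z^{N-1}}{\tilde Z^N}\le\sum_{x\in A}P[c(\eta_x);\eta_x\le k]\le|A|\,c(k).$$

Put $k'=\lfloor N/(2|A'|)\rfloor$, so that $\kappa(k')\asymp\kappa(k)$. Maximality of $k$ gives $c(k)/\log(e+c(k))\le Cc(k')$, and therefore $\log(e+c(k))\le C\log(e+c(k'))$.

There are at most $4^N$ configurations supported in $A'$. In each of them, at least half of the $N$ factors of $\prod_xc(\eta_x)!$ are at least $c(k')$. Thus

$$\nu(\eta=0\text{ outside }A')\le C\sqrt n\,\mu_{\rho_L}(0)^{n/2}\big(1\wedge C^Nc(k')^{-N/2}\big).$$

Since $P$ is supported on this event, its relative entropy is at least $C^{-1}N\log(e+c(k))$. Now (7.1) gives $s(L,N)\ge C^{-1}L^2\bar\vartheta(k)$.

7.5. *Theorem 2.2(1).* Assume $s(L,N_L)\le CL^2$. For large $k$, take the least $L$ with $N_L\ge k$, so that $N-k=o(n)$. Fix a site $x$ and let $p=\nu(\eta_x\ge k)$. The indicator of this event has energy at most $2d\,c(k)p$. Hence

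$$\log(1/p)\le Ck^{2/d}c(k).\tag{7.4}$$

Starting from this event, move $j=\lfloor\varepsilon n\rfloor$ particles from $x$ to distinct empty sites. There are at least $(3\varepsilon)^{-j}$ ways to do so. Each multiplies $w$ by at least $(\inf_{i\ge1}c(i)/c(1))^j$, and each image has at most $2^{j+N-k}$ preimages. For small $\varepsilon$ this gives $p\le e^{-n/C}$.

By (7.4), $c(k)\ge k^{1-2/d}/C\to\infty$, so (A) holds. Then $p\le C\sqrt n\,\mu_{\rho_L}([k,\infty))\le C^k/c(k)!$. Therefore

$$\Phi(k)\le\log c(k)!+Ck\le\log(1/p)+Ck\le Ck^{2/d}c(k).$$

This completes the proof of Theorem 2.2. $\square$

**8. Local limit estimates: proof of Proposition 3.1.**

LEMMA 8.1. *Let $p$ be the law of a sum of $m$ independent variables with laws $\mu_{u_i}$, where $\max u_i\le C\min u_i$. Assume (LG) and (M), or (A) and $\max u_i\le C$. Suppose that $m\to\infty$ and that the variance $V$ of the sum tends to infinity. Then $\max p\le CV^{-1/2}$. If the mean $k$ is an integer, then also*

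$$p(k)\sim(2\pi V)^{-1/2},\qquad p(k+1)-p(k-1)=o(V^{-1}),\qquad p(k+1)+p(k-1)-2p(k)\sim-p(k)/V.$$

PROOF. We claim that the characteristic function of $\mu_u$ satisfies

$$|\hat\mu_u(\theta)|^2\le(1+u\theta^2/C)^{-1},\qquad|\theta|\le\pi.$$

For bounded $u$ this follows from $|\hat\mu_u(\theta)|^2\le1-2\mu_u(0)\mu_u(1)(1-\cos\theta)$. For large $u$, (LG) gives $\mathrm{Var}_{\mu_u}(c)=\alpha(u)\mu_u[c(\cdot+1)-c]\le C\alpha(u)$. Hence

$$|1-e^{i\theta}|\,|\hat\mu_u(\theta)|\le\sum_j|\mu_u(j)-\mu_u(j-1)|=\mu_u\big[|1-c/\alpha(u)|\big]\le C/\sqrt u.$$

This proves the claim for $|\theta|\ge C'/\sqrt u$, with $C'$ large. For smaller $\theta$, iterate $1-|\hat\mu_u(2\theta)|^2\le4(1-|\hat\mu_u(\theta)|^2)$.

On $|y|\le\pi\sqrt V$, the characteristic function $\phi(y)$ of the standardized sum is therefore bounded by $C(1+y^2)^{-3}$. It converges to $e^{-y^2/2}$ by Lyapunov's theorem, since the third absolute centered moments are at most $C(u_i+u_i^{3/2})$. All the assertions follow by dominated convergence from

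$$p(j)=\frac1{2\pi\sqrt V}\int_{|y|\le\pi\sqrt V}e^{-i(j-k)y/\sqrt V}\phi(y)\,dy.\qquad\square$$

PROOF OF PROPOSITION 3.1. It suffices to consider sequences along which $k$ is bounded or $k\to\infty$.

If $k$ is bounded, then $Z_B^k\sim(m/c(1))^k/k!$, so $ma_B(k)\to c(1)k$. This gives (b) and (c), and (a) follows from the Poisson limit.

If $k\to\infty$, apply Lemma 8.1 with $u_i=u$ and $V=m\sigma^2(u)\asymp k$. This gives (a). Since $a_B(j)=\alpha(u)p(j-1)/p(j)$, we have $a_B(k)=\alpha(u)(1+o(V^{-1/2}))$, which gives (b). Finally,

$$a_B(k+1)-a_B(k)=\alpha(u)\,\frac{p(k)^2-p(k-1)p(k+1)}{p(k)p(k+1)}\sim\frac{\alpha(u)}V=\frac{\alpha'(u)}m.\qquad\square$$
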